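\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Mukai's moduli space, component by component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, up to birational equivalence, every component of the moduli space of simple sheaves or simple complexes on a K3 or abelian surface. Each is a product of moduli spaces of semistable objects, compatibly with the symplectic forms. The components are indexed by those Harder--Narasimhan types of simple complexes which satisfy one numerical identity.

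It follows that unstable simple objects produce no new hyperk\"ahler manifolds. They do produce new components: every projective K3 surface carries simple vector bundles that cannot be deformed to stable ones, and on an elliptic K3 surface every product of Hilbert schemes occurs.
\end{abstract}

Let $X$ be a complex projective K3 or abelian surface. Mukai \cite{Muk84} discovered that the moduli space of simple sheaves on $X$ is smooth and symplectic. Inaba \cite{Ina02,Ina11} extended this to the algebraic space $\Spl X$ of \emph{simple complexes}, i.e.\ objects $E\in\Db X$ with
\[
\Hom^{<0}(E,E)=0,\qquad \Hom(E,E)=\bbC .
\]
The dimension of $\Spl X$ at a complex with Mukai vector $v$ is $v^2+2$.

Stability plays no part in these theorems, but it is central to the study of the varieties they produce. A component of $\Spl X$ that contains a stable object is birational to a projective moduli space, and those spaces are well understood \cite{Yos01,KLS06,MYY14,BM14a,BM14b}. This leaves two questions. Can every simple object be deformed to a stable one, as is the case for bundles on a curve? If not, which symplectic varieties are the remaining components, and could a new hyperk\"ahler manifold be among them? We answer both.

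\paragraph{Components, factorised.}
Fix a stability condition $\sigma$ in Bridgeland's component $\Stab^\dagger X$ \cite{Bri08}. We take it to be \emph{generic}, meaning that Mukai vectors with $\mathbb R$-proportional central charges are themselves proportional. This excludes only countably many real hypersurfaces. Write $M_\sigma(w)$ for the projective moduli space of $\sigma$-semistable objects with Mukai vector $w$.

\begin{keytheorem}[= \ref{cor:components}]\label{key:A}
Every connected component of $\Spl X$ is birational to a product
\[
M_\sigma(w_1)\times\dots\times M_\sigma(w_k).
\]
The birational map sends a complex to its Harder--Narasimhan factors, and identifies Mukai's symplectic form with the sum of the symplectic forms of the factors.
\end{keytheorem}

Thus the general member of a component is determined by its Harder--Narasimhan factors, and the extensions which assemble it contribute no moduli. There is no restriction on the Picard rank, the Mukai vector, or the number of cohomology sheaves. Simple sheaves and simple vector bundles form open subspaces of $\Spl X$, so their moduli are covered too.

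\paragraph{Types and strata.}
The \emph{type} of a complex is the list $\tau=\big((w_1,\varphi_1),\dots,(w_k,\varphi_k)\big)$ of Mukai vectors and phases of its Harder--Narasimhan factors. Put $v(\tau)=\sum w_i$ and $d(\tau)=\sum d(w_i)$, where for $w$ equal to $m\geq1$ times a primitive vector we set
\[
d(w)=\dim M_\sigma(w)=
\begin{cases}
w^2+2&\text{if }w^2>0,\\
2m&\text{if }w^2=0,\\
0&\text{if }w^2<0.
\end{cases}
\]
Theorem \ref{key:A} comes from a description of all the loci $\Spl_\tau\subset\Spl X$ of fixed type.

\begin{keytheorem}[= \ref{thm:strata}, \ref{cor:components}]\label{key:B}
If $\Spl_\tau$ is non-empty, then it is irreducible and generically coisotropic, of dimension
\[
\tfrac12\big(v(\tau)^2+2+d(\tau)\big).
\]
Taking closures gives a bijection from the types of simple complexes that satisfy $d(\tau)=v(\tau)^2+2$ to the components of $\Spl X$.
\end{keytheorem}

Dimension counts for Harder--Narasimhan strata are a standard tool, due in this setting to Yoshioka \cite{Yos01}. Bayer--Macr\`i \cite{BM14b} analyse the strata that appear when a stable object crosses a wall. Components made of unstable sheaves were classified, for the stack of torsion-free sheaves of rank two, by Walter \cite{Wal95} on ruled surfaces and by Mizuno \cite{Miz} on K3 surfaces of Picard rank one. The shape of Theorem \ref{key:A} has a precedent in Crawley-Boevey's decomposition of affine quiver varieties \cite{CB02}.

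Our proof uses only that there are no maps of non-positive degree from earlier factors to later ones. By Serre duality, this makes the extensions unobstructed. It also lets us read Mukai's lemma \cite{Muk87,HMS08} as a symplectic reduction. The directions in which the extension classes move are then null for the symplectic form on the stratum, so an open stratum cannot have any.

\paragraph{No new hyperk\"ahler manifolds.}
Questions about arbitrary components now reduce to known facts about semistable objects.

\begin{keytheorem}[= \ref{cor:nonew}, \ref{cor:finite}]\label{key:C}
If a projective irreducible holomorphic symplectic manifold is birational to a component of $\Spl X$, then it is birational to some $M_\sigma(w)$. Every two-dimensional component is birational to a twisted Fourier--Mukai partner of $X$. If $X$ is a K3 surface, the components of any given dimension fall into finitely many birational classes.
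\end{keytheorem}

\paragraph{Bundles that never become stable.}
The products in Theorem \ref{key:A} cannot be avoided, even for vector bundles. Write $X^{[n]}$ for the Hilbert scheme of $n$ points.

\begin{keytheorem}[= \ref{prop:anyK3}, \ref{prop:elliptic}, \ref{cor:bundles}]\label{key:D}
Every projective K3 surface $X$ carries a simple vector bundle whose component in $\Spl X$ contains no slope-stable sheaf for any polarisation, and no stable object for any point of $\Stab^\dagger X$. If $X$ is elliptic, then every product $X^{[n_1]}\times\dots\times X^{[n_k]}$ is birational to a component of the moduli space of simple vector bundles on $X$.
\end{keytheorem}

We do not give a numerical test for $\Spl_\tau$ to be non-empty. Nor do we decide whether, on a K3 surface, a component with only one positive-dimensional factor must contain an object stable for some other stability condition.

\section{The anatomy of a component}

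For $E\in\Db X$ write $\ext^1(E)=\dim\Ext^1(E,E)$. Having fixed an isomorphism $H^2(X,\OO_X)\cong\bbC$, the formula $\omega_E(e,e')=\tr(e\circ e')$ defines an alternating form on $\Ext^1(E,E)$. It is non-degenerate by Serre duality, whether or not $E$ is simple.

A \emph{family} over a variety $T$ is a perfect complex $\mathcal E$ on $X\times T$. At each point $t$ it has a Kodaira--Spencer map
\[
\kappa_t\colon T_tT\to\Ext^1(E_t,E_t),
\]
natural with respect to morphisms of families. The locus of $t$ with $E_t$ simple is open by semicontinuity. It maps to $\Spl X$, with differential $\kappa_t$.

The space $\Spl X$ is smooth and locally of finite type \cite{Ina02,Lie06,Ina11}, though in general neither separated nor quasi-compact. Its connected components are irreducible, and each contains a dense open subspace which is an affine variety. Birational statements refer to any such subspace.

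We use the following description of semistable objects.

\begin{theorem}[{\cite[\S\S6--7]{BM14a}, \cite{MYY14}, \cite[\S\S3--6]{KLS06}}]\label{thm:known}
Let $\sigma$ be generic, and suppose there are $\sigma$-semistable objects of phase $\varphi$ and Mukai vector $w=mw_0$, with $w_0$ primitive and $m\geq 1$. They form a quotient stack $[R/\mathrm{GL}_N]$ with $R$ irreducible and quasi-projective, and have a projective moduli space $M_\sigma(w)$. Moreover:
\begin{enumerate}
\item[(m1)] If $w^2>0$, the general such object is stable, and $M_\sigma(w)$ is a variety of dimension $w^2+2$ with symplectic singularities. If $X$ is a K3 surface and $m=1$, it is an irreducible holomorphic symplectic manifold.
\item[(m2)] If $w^2=0$, then $Y=M_\sigma(w_0)$ is a K3 or abelian surface. An equivalence $\Db X\simeq\Db(Y,\alpha)$, for some Brauer class $\alpha$, identifies the semistable objects with the twisted sheaves of length $m$. In particular $M_\sigma(w)=\Sym^mY$.
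\item[(m3)] If $w^2<0$, the only such object is $S^{\oplus m}$ for a spherical object $S$.
\end{enumerate}
\end{theorem}

In case (m1) the first two references identify the stack with one of twisted Gieseker-semistable sheaves, and $R$ is the semistable locus of a Quot scheme. In case (m2) irreducibility is that of the variety of pairs of commuting matrices.

Let $M^\circ_\sigma(w)$ be the dense open subset of stable objects in case (m1), of $m$ distinct points in case (m2), and the unique point in case (m3). Each of its points represents a single isomorphism class $A$. The deformations of $A$ are unobstructed, and the tangent space of $M^\circ_\sigma(w)$ is $\Ext^1(A,A)$, with symplectic form $\omega_A$.

By Jouanolou's trick there is an affine-space bundle $Q\to R_{\mathrm{red}}$ with $Q$ affine. We therefore have an irreducible affine variety $Q$, with a family $\mathcal A$ whose members are exactly the semistable objects of class $w$ and phase $\varphi$, such that
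\begin{equation}\label{eqn:general}\tag{$*$}
Q\text{ is smooth at }q\quad\text{and}\quad \rk\kappa_q=\ext^1(A_q)=d(w)\qquad\text{for all $q$ over }M_\sigma^\circ(w).
\end{equation}

\subsection{One triangle at a time}
The inequality $\ext^1(E)\geq\ext^1(B)+\ext^1(A)$ contained in the next statement is Mukai's lemma \cite{Muk87}, extended to complexes in \cite{HMS08}. We need the structure behind it. Shifts are suppressed when composing morphisms.

\begin{lemma}\label{lem:reduction}
Let $B\xrightarrow{\,i\,}E\xrightarrow{\,p\,}A\to B[1]$ be an exact triangle with $\Hom(B,A)=0$, and put
\[
N=\{i\xi p\mid \xi\in\Ext^1(A,B)\}\subseteq\Ext^1(E,E).
\]
\begin{enumerate}
\item[(i)] The orthogonal $N^\perp$ with respect to $\omega_E$ is $\{e\mid pei=0\}$, and contains $N$.
\item[(ii)] For $e\in N^\perp$ there are unique classes $e_B\in\Ext^1(B,B)$ and $e_A\in\Ext^1(A,A)$ with $ei=ie_B$ and $pe=e_Ap$.
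\item[(iii)] The map $e\mapsto(e_B,e_A)$ induces an isomorphism of symplectic vector spaces
\[
N^\perp/N\;\cong\;\Ext^1(B,B)\oplus\Ext^1(A,A).
\]
\end{enumerate}
In particular $2\dim N=\ext^1(E)-\ext^1(B)-\ext^1(A)$.
\end{lemma}

\begin{proof}
We have $\omega_E(e,i\xi p)=\pm\tr(pei\circ\xi)$, and the trace pairing between $\Ext^1(B,A)$ and $\Ext^1(A,B)$ is perfect. Together with $pi=0$, this proves (i). In (ii), the long exact sequences of the triangle show that each class exists, and is unique up to the image of $\Hom(B,A)=0$.

For (iii), represent the triangle by a termwise split exact sequence $0\to B\to E\to A\to0$ of bounded complexes of vector bundles. Let $\mathfrak p\subset\mathcal End^\bullet(E)$ be the subcomplex of local endomorphisms that preserve $B$. There are exact sequences
\begin{gather*}
0\to\mathfrak p\to\mathcal End^\bullet(E)\to\mathcal Hom^\bullet(B,A)\to0,\\
0\to\mathcal Hom^\bullet(A,B)\to\mathfrak p\to\mathcal End^\bullet(B)\oplus\mathcal End^\bullet(A)\to0.
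\end{gather*}
As $\Hom(B,A)=0$, the first identifies the hypercohomology $\mathbb H^1(\mathfrak p)$ with $N^\perp$. As $\Ext^2(A,B)=\Hom(B,A)^*=0$, the second shows that $\mathbb H^1(\mathfrak p)$ surjects onto $\Ext^1(B,B)\oplus\Ext^1(A,A)$ with kernel $N$. This surjection is the map in (ii), by uniqueness.

Finally $\mathfrak p\to\mathcal End^\bullet(B)\oplus\mathcal End^\bullet(A)$ respects composition, and the trace of a block triangular matrix is the sum of the traces of its diagonal blocks. Hence $\omega_E(e,e')=\omega_B(e_B,e'_B)+\omega_A(e_A,e'_A)$ on $N^\perp$.
\end{proof}

\subsection{All extensions at once}
The groups $\Ext^1(A,B)$ can jump as $A$ and $B$ vary. One might fear that special pairs then support whole components of extensions. The vanishing of maps from $B$ to $A$ prevents this.

\begin{lemma}\label{lem:family}
Let $\mathcal B$ and $\mathcal A$ be families over irreducible affine varieties $S$ and $Q$, with $\Hom^{\leq0}(B_s,A_q)=0$ for all $s,q$. Then there is a vector bundle $T\to S\times Q$ and an exact triangle of families
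\[
\mathcal B_T\to\mathcal E\to\mathcal A_T\to\mathcal B_T[1]
\]
such that, for every $(s,q)$, the connecting morphisms define a linear surjection from the fibre $T_{(s,q)}$ onto $\Ext^1(A_q,B_s)$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\times S\times Q\to S\times Q$ be the projection, and put $K=\mathbf R\pi_*\mathbf R\mathcal Hom(\mathcal A,\mathcal B)$. This is a perfect complex whose formation commutes with base change. Its derived fibre at $(s,q)$ has cohomology
\[
\Ext^j(A_q,B_s)=\Hom^{2-j}(B_s,A_q)^*,
\]
which vanishes for $j\geq2$. The base is affine, so $K$ is represented by a bounded complex of vector bundles $\cdots\to K^0\to K^1$ that ends in degree one.

Let $T$ be the total space of $K^1$. The tautological section of $K^1_T$ is a cocycle, since $K^2=0$. It therefore defines a class in $\mathbb H^1(T,K_T)=\Hom(\mathcal A_T,\mathcal B_T[1])$, which we complete to a triangle. Over $(s,q)$ the resulting map is the projection of $K^1_{(s,q)}$ onto the cokernel of $K^0_{(s,q)}\to K^1_{(s,q)}$, and this cokernel is $\Ext^1(A_q,B_s)$.
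\end{proof}

The variety $T$ is again irreducible and affine, so the construction can be repeated. Two quantities are additive when we do so.

\begin{lemma}\label{lem:additive}
In Lemma \ref{lem:family}, let $t\in T$ lie over smooth points $s\in S$ and $q\in Q$. Then
\[
2\rk\kappa_t-\ext^1(E_t)=\big(2\rk\kappa_s-\ext^1(B_s)\big)+\big(2\rk\kappa_q-\ext^1(A_q)\big).
\]
The form $\kappa_t^*\omega_{E_t}$ on $T_tT$ is the sum of the pullbacks of $\kappa_s^*\omega_{B_s}$ and $\kappa_q^*\omega_{A_q}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:reduction} to $B_s\to E_t\to A_q$. Let $u\in T_tT$ project to $(u',u'')\in T_sS\oplus T_qQ$. Naturality gives
\[
\kappa_t(u)\,i=i\,\kappa_s(u'),\qquad p\,\kappa_t(u)=\kappa_q(u'')\,p .
\]
So $\kappa_t(u)$ lies in $N^\perp$, and its class modulo $N$ is $(\kappa_s(u'),\kappa_q(u''))$. This proves the statement about forms.

If $u$ is tangent to the fibre of $T\to S\times Q$, it changes only the connecting morphism, by the corresponding class $\xi\in\Ext^1(A_q,B_s)$. The differential of the mapping cone then changes only in its off-diagonal block, so $\kappa_t(u)=\pm i\xi p$. Every $\xi$ arises this way, and hence the image of $\kappa_t$ contains $N$.

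Every pair $(u',u'')$ lifts to $T_tT$. The image of $\kappa_t$ is therefore the full preimage in $N^\perp$ of $\operatorname{im}\kappa_s\oplus\operatorname{im}\kappa_q$, and
\[
\rk\kappa_t=\rk\kappa_s+\rk\kappa_q+\dim N.
\]
Now substitute the value of $\dim N$ from Lemma \ref{lem:reduction}.
\end{proof}

Neither lemma asks for any of the objects to be simple. This matters, because the intermediate steps in the filtration of a simple complex need not be.

\subsection{Strata, and the open ones among them}

\begin{theorem}\label{thm:strata}
Let $\tau=\big((w_1,\varphi_1),\dots,(w_k,\varphi_k)\big)$ be the type of a simple complex, and put $v=v(\tau)$.
\begin{enumerate}
\item[(i)] The locus $\Spl_\tau$ is irreducible and contains a dense open subset of its closure. Its dimension is $\frac12\big(v^2+2+d(\tau)\big)$.
\item[(ii)] Taking Harder--Narasimhan factors defines a dominant rational map
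\[
h\colon\Spl_\tau\dashrightarrow M_\sigma(w_1)\times\dots\times M_\sigma(w_k),
\]
whose general fibre is irreducible and unirational.
\item[(iii)] At a general point, Mukai's form restricts to the pullback under $h$ of the product form, and $\Spl_\tau$ is coisotropic.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
For each $j$ choose a family $\mathcal A_j$ over $Q_j$ as in \eqref{eqn:general}, for the pair $(w_j,\varphi_j)$. We construct irreducible affine varieties $T_j$, with families $\mathcal E_j$ whose members are exactly the complexes of type $\big((w_1,\varphi_1),\dots,(w_j,\varphi_j)\big)$.

Start with $T_1=Q_1$ and $\mathcal E_1=\mathcal A_1$. The members of $\mathcal E_{j-1}$ have all their phases greater than $\varphi_j$, so they admit no non-zero maps of degree $\leq0$ to members of $\mathcal A_j$. Lemma \ref{lem:family} then supplies $T_j\to T_{j-1}\times Q_j$ and $\mathcal E_j$, and the members of $\mathcal E_j$ are all the possible extensions.

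Write $T=T_k$ and $\mathcal E=\mathcal E_k$. Thus $T$ is a tower of vector bundles over $Q_1\times\dots\times Q_k$. Its fibre $T_q$ over $q=(q_1,\dots,q_k)$ is an irreducible rational variety, and every complex with Harder--Narasimhan factors $A_{q_1},\dots,A_{q_k}$ occurs over $T_q$.

The open subset $T^{\mathrm s}\subseteq T$ of simple complexes is non-empty by hypothesis, hence irreducible and dense. The classifying morphism $g\colon T^{\mathrm s}\to\Spl X$ has image $\Spl_\tau$. By Chevalley's theorem, this image contains a dense open subset of its irreducible closure. Its dimension is the generic rank of $dg=\kappa$, since we are in characteristic zero.

A general $t\in T^{\mathrm s}$ lies over $P^\circ=\prod_jM^\circ_\sigma(w_j)$. Applying Lemma \ref{lem:additive} at each stage and then \eqref{eqn:general}, we find
\[
2\rk\kappa_t-\ext^1(E_t)=\sum_j\big(2d(w_j)-d(w_j)\big)=d(\tau).
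\]
Since $E_t$ is simple, $\ext^1(E_t)=v^2+2$.
\end{proof}

\begin{proof}[Proof of (ii)]
The composite $f\colon T\to\prod Q_j\to\prod M_\sigma(w_j)$ is surjective. It is constant on the fibres of $g$, because Harder--Narasimhan factors are unique. In characteristic zero it therefore factors, generically, through $g$.

So there is a smooth affine variety $U\subseteq\Spl_\tau$, open and dense in the closure of $\Spl_\tau$, on which taking factors is a dominant morphism $h\colon U\to P^\circ$.

A point $x\in P^\circ$ determines each factor up to isomorphism. Choose any $q\in\prod Q_j$ above $x$. Then $h^{-1}(x)$ is the image under $g$ of $T_q\cap g^{-1}(U)$, which is an open subset of the irreducible rational variety $T_q$. Every non-empty fibre of $h$ is thus irreducible and unirational.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\omega$ be Mukai's form and $\omega_P$ the product form on $P^\circ$. By Lemma \ref{lem:additive} we have $g^*\omega=f^*\omega_P=g^*h^*\omega_P$ on $g^{-1}(U)$. Since $g$ is generically smooth onto $U$, this gives $\omega|_U=h^*\omega_P$.

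Let $V\subseteq\Ext^1(E,E)$ be the tangent space to $U$ at a general point. There $h$ is smooth, so $\omega|_V$ has rank $d(\tau)$. Using (i),
\[
\dim(V\cap V^\perp)=\dim V-d(\tau)=v^2+2-\dim V=\dim V^\perp .
\]
Hence $V^\perp\subseteq V$.
\end{proof}

We can now prove Theorem \ref{key:A} and complete Theorem \ref{key:B}.

\begin{corollary}\label{cor:components}
Taking the closure of $\Spl_\tau$ is a bijection from the types of simple complexes with $d(\tau)=v(\tau)^2+2$ to the components of $\Spl X$. For such a type, the map $h$ is birational and preserves the symplectic forms.
\end{corollary}

\begin{proof}
Being irreducible, a non-empty $\Spl_\tau$ lies in a single component, which has dimension $v(\tau)^2+2$. By Theorem \ref{thm:strata}(i), it is dense there if and only if $d(\tau)=v(\tau)^2+2$.

There are countably many types, and a complex variety is not a countable union of proper closed subsets. So each component contains a dense stratum. Two dense strata would both contain non-empty open subsets and would therefore meet, so the type is unique.

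For this type, $h$ is a dominant map between varieties of equal dimension. Its general fibre is finite and irreducible, hence a point, and so $h$ is birational. The claim about forms is Theorem \ref{thm:strata}(iii).
\end{proof}

\section{Consequences, and some specimens}

\begin{corollary}\label{cor:nonew}
Let $M$ be a component of $\Spl X$.
\begin{enumerate}
\item[(i)] If a smooth projective model of $M$ has $h^{2,0}=1$, then $M$ is birational to a single $M_\sigma(w)$. This applies if $M$ is birational to a projective irreducible holomorphic symplectic manifold.
\item[(ii)] If $\dim M=2$, then $M$ is birational to a K3 or abelian surface $Y$ with $\Db X\simeq\Db(Y,\alpha)$ for some Brauer class $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:components}. On each positive-dimensional factor, the symplectic form extends to a resolution. In case (m1) this is part of having symplectic singularities, and in case (m2) the Hilbert scheme is such a resolution. The pullbacks of these forms to the product are linearly independent, which proves (i).

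Factors as in (m1) have dimension at least four, since the Mukai lattice is even. So in (ii) there is exactly one positive-dimensional factor, and it is as in (m2) with $m=1$.
\end{proof}

From now on $X$ is a K3 surface, with algebraic Mukai lattice $\Lambda$.

\begin{corollary}\label{cor:finite}
The components of $\Spl X$ of any given dimension fall into finitely many birational classes.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:components}, it suffices to prove the same for the spaces $M_\sigma(w)$ of bounded positive dimension.

The isometries of $\Lambda$ induced by autoequivalences preserving $\Stab^\dagger X$ form a subgroup of finite index in $\mathrm O(\Lambda)$ \cite{Har12}. This subgroup has finitely many orbits on vectors of bounded positive square, and finitely many on primitive isotropic vectors. An autoequivalence $\Phi$ identifies $M_\sigma(w)$ with $M_{\Phi\sigma}(\Phi w)$.

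It remains to recall that the birational class of $M_\sigma(w)$ is independent of the generic $\sigma\in\Stab^\dagger X$. For $w^2>0$ this is proved in \cite{BM14b} when $w$ is primitive, and in \cite{MZ16} in general. For $w=mw_0$ isotropic, the Hodge structure of the K3 surface $M_\sigma(w_0)$ is $w_0^\perp/w_0$ \cite[\S6]{BM14a}, so the Torelli theorem applies.
\end{proof}

To exhibit components with several factors, we use the following observation. An injective morphism from an irreducible variety of dimension $v^2+2$ to the space of simple complexes with Mukai vector $v$ is birational onto a component. The families defining such a morphism need only exist \'etale locally. Recall also that $\langle v(E),v(F)\rangle=-\chi(E,F)$.

\begin{proposition}\label{prop:anyK3}
Let $H$ be very ample on $X$ with $H^2=2g-2$, and let $n\geq1$. Then $\Spl X$ has a component birational to $X^{[g]}\times X^{[n]}$. Its general member is a rank one sheaf with no zero-dimensional subsheaves.
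\end{proposition}

\begin{proof}
Consider pairs $(C,D)$, where $C\in|H|$ is smooth and $D\subset C$ is an effective divisor of degree $g$ such that $L=\omega_C(-D)$ has no sections. They form an irreducible variety of dimension $2g$. Since $\OO_X(H)|_C=\omega_C$, the exact sequence
\[
0\to\OO_X\to I_D(H)\to L\to0
\]
shows that $C$ is the only member of $|H|$ containing $D$. So $(C,D)\mapsto D$ is injective, and the variety of pairs is birational to $X^{[g]}$. By Riemann--Roch, $h^1(L)=1$, or equivalently $h^0(\OO_C(D))=1$. Thus the sheaf $L$ on $X$ determines the pair.

Let $Z\subset X$ be a subscheme of length $n$ disjoint from $C$. Then $\Ext^j(I_Z,L)=H^j(L)$, so up to isomorphism there is a unique non-split extension
\[
0\to L\to E\to I_Z\to0 .
\]
An endomorphism of $E$ preserves the torsion subsheaf $L$, and acts by scalars on $L$ and $I_Z$. The scalars agree because the extension is non-split. As $\Hom(I_Z,L)=0$, it follows that $E$ is simple.

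The sheaf $E$ determines $L$ and $Z$. Moreover $\langle v(I_Z),v(L)\rangle=1$, so
\[
v(E)^2+2=(2g-2)+(2n-2)+2+2=2g+2n,
\]
which is the dimension of the variety of triples $(C,D,Z)$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Suppose $X$ has an elliptic fibration. Let $n_1,\dots,n_k\geq1$ and $n=\sum n_j$. Then $\Spl X$ has infinitely many components with Mukai vector $(1,0,1-n)$ that are birational to $X^{[n_1]}\times\dots\times X^{[n_k]}$. Their general members are sheaves with no zero-dimensional subsheaves.
\end{proposition}

\begin{proof}
Let $x$ be a point of a smooth fibre $F$, and let $r\geq1$. By Atiyah \cite{Ati57}, there is a unique stable bundle $G_{r,x}$ on $F$ of rank $r$ and determinant $\OO_F(-x)$. It has $h^0=0$ and $h^1=1$. As a sheaf on $X$ it is simple, with Mukai vector $(0,r[F],-1)$.

Fix distinct positive integers $r_1,\dots,r_k$. For each $j$ choose a set $Z_j$ of $n_j$ points, so that all $n$ points lie on distinct smooth fibres. Put
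\[
G=\bigoplus_j\bigoplus_{x\in Z_j}G_{r_j,x}.
\]
Then $\Ext^1(\OO_X,G)=\bbC^n$, and $\operatorname{Aut}G=(\bbC^\times)^n$ acts transitively on the classes with all coordinates non-zero. Let
\[
0\to G\to E\to\OO_X\to0
\]
be the extension given by such a class.

An endomorphism of $E$ acts by a scalar on $\OO_X$ and on each summand of $G$. Compatibility with the extension class makes all these scalars equal. Since $H^0(G)=0$, the sheaf $E$ is simple.

The torsion subsheaf of $E$ determines every $Z_j$, because the ranks $r_j$ are distinct. With $c=\sum n_jr_j$ we have $v(E)=(1,c[F],1-n)$, so $v(E)^2+2=2n$. Hence these sheaves are dense in a component birational to $\prod X^{[n_j]}$. Tensoring with $\OO_X(-cF)$ changes the Mukai vector to $(1,0,1-n)$.

The torsion subsheaf of the general member of this component has first Chern class $c[F]$. So different values of $c$ give different components, and $c$ can be arbitrarily large.
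\end{proof}

In particular Corollary \ref{cor:finite} cannot be improved to finiteness of the components themselves, even for sheaves with a fixed Mukai vector. It remains to remove the torsion.

\begin{corollary}\label{cor:bundles}
Each component in Propositions \ref{prop:anyK3} and \ref{prop:elliptic} is carried by an autoequivalence to a component $M$ whose general member is a vector bundle. If the product has at least two factors, then $M$ contains no slope-stable sheaf for any polarisation, and no stable object for any point of $\Stab^\dagger X$.
\end{corollary}

\begin{proof}
Let $E$ be one of the sheaves constructed above. It has no zero-dimensional subsheaves, so its stalks have projective dimension at most one. Twist $E$ by an ample line bundle so that it is globally generated and has no higher cohomology. Then
\[
V=\ker\big(H^0(E)\otimes\OO_X\to E\big)
\]
is locally free, and $V[1]$ is the image of $E$ under the spherical twist in $\OO_X$ \cite{Muk87,ST01}. Fourier--Mukai autoequivalences act on $\Spl X$, and being a vector bundle is an open condition. This proves the first claim.

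The Mukai vector $v$ of $M$ is primitive, being the image of a rank one vector under an isometry. Suppose $M$ contains a slope-stable sheaf. Slope stability survives a small change of polarisation, so the sheaf is stable for a $v$-generic polarisation. Stability is also open in families, so $M$ is birational to the corresponding moduli space. That space is an irreducible holomorphic symplectic manifold \cite{Yos01}.

Likewise, an object stable at a point of $\Stab^\dagger X$ remains stable at a nearby generic point $\sigma'$. Its type there has a single entry and satisfies $d(v)=v^2+2$. By Corollary \ref{cor:components}, $M$ is birational to $M_{\sigma'}(v)$, again an irreducible holomorphic symplectic manifold.

In either case a smooth projective model of $M$ would have $h^{2,0}=1$. But for a product of Hilbert schemes of points on a K3 surface, $h^{2,0}$ is the number of factors.
\end{proof}

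\end{document}
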